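\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathsf X}
\newcommand{\sd}{\mathsf d}
\newcommand{\m}{\mathsf m}
\newcommand{\h}{\mathsf h}
\newcommand{\Loss}{\mathsf L}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Sobolev and BV functions on $\CD(K,\infty)$ spaces\\ via the short-time behaviour of the nonlinear heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

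\begin{document}
\maketitle

\begin{abstract}
Brena, Pasqualetto and Pinamonti proved that, on finite-dimensional $\RCD(K,N)$ spaces, Cheeger $p$-energies and total variations are short-time limits of heat kernel functionals. We prove these formulas, with the same constants and for all $p\in[1,\infty)$, on every $\CD(K,\infty)$ space. The space may be infinite-dimensional, non-Hilbertian and branching. Since the heat flow may be nonlinear, the functionals are written through the evolution of level sets. They are the usual ones whenever there is a heat kernel.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{General overview}
The formulas of Bourgain--Brezis--Mironescu \cite{BBM} and D\'avila \cite{Dav} recover Sobolev seminorms and total variations from nonlocal energies. Their heat kernel version goes back to Ledoux \cite{Led} and to Miranda Jr.--Pallara--Paronetto--Preunkert \cite{MPPP}. We refer to \cite{GT} for Carnot groups and to \cite{GS} for a recent account. On metric measure spaces and Dirichlet spaces, estimates up to constants were obtained in \cite{MMS,ABC}, and an upper bound for the heat lost by a set in an $\RCD(K,\infty)$ space appears in \cite{DM}.

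The closest earlier result is due to Brena--Pasqualetto--Pinamonti \cite[Theorems 1.1 and 1.2]{BPP}. On an $\RCD(K,N)$ space with $N<\infty$ and heat kernel $p_t$, they show that for all $p\in[1,\infty)$ and $f\in L^p(\m)$
\begin{equation}\label{eq:BPP}
\lim_{t\searrow0}\frac1{t^{p/2}}\iint p_t(x,y)|f(x)-f(y)|^p\dd\m(x)\dd\m(y)=c_p\,\Ch_p(f),\qquad c_p:=\frac{2^p}{\sqrt\pi}\Gamma\Big(\frac{p+1}2\Big).
\end{equation}
Here $\Ch_p$ is the Cheeger $p$-energy and $\Ch_1(f)=|\mathrm Df|(\X)$. Their proof uses Gaussian bounds, Euclidean tangents and the structure theory of reduced boundaries.

We show that the lower Ricci bound alone, that is, the $\CD(K,\infty)$ condition of Lott--Villani \cite{LV} and Sturm \cite{St}, is enough. This class contains all $\RCD(K,\infty)$ spaces, the reversible Finsler manifolds with weighted Ricci curvature bounded below, and $\R^n$ with any norm and a log-concave measure. Its heat flow $\h_t$ is in general nonlinear \cite{AGS}. A short-time formula of Varadhan type for the nonlinear flow on Finsler manifolds was proved by Ohta--Suzuki \cite{OS}. We have found no counterpart of \eqref{eq:BPP} for nonlinear flows in the literature.

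\subsection*{Statement of results}
We first write the energy in \eqref{eq:BPP} without a kernel. For a set $E$ of finite measure put
\[
\Loss_t(E):=|\h_t\chi_E-\chi_E|.
\]
Given $f\in L^p(\m)$, let $E_s:=\{f>s\}$ for $s>0$ and $E_s:=\{f<s\}$ for $s<0$, and define
\begin{equation}\label{eq:def}
e_{p,t}(f)(x):=p\int_\R|f(x)-s|^{p-1}\,\Loss_t(E_s)(x)\dd s .
\end{equation}
If the flow has a kernel, then $\Loss_t(E)(x)=\int p_t(x,y)|\chi_E(y)-\chi_E(x)|\dd\m(y)$. Since $|\chi_{E_s}(y)-\chi_{E_s}(x)|=1$ precisely for $s$ between $f(x)$ and $f(y)$, Fubini's theorem then gives
\[
e_{p,t}(f)(x)=\int p_t(x,y)|f(x)-f(y)|^p\dd\m(y).
\]
Thus the next two theorems contain \eqref{eq:BPP}.

\begin{thm}\label{main1}
Let $(\X,\sd,\m)$ be a $\CD(K,\infty)$ space, $p\in(1,\infty)$ and $f\in L^p(\m)$. Then
\[
\lim_{t\searrow0}\frac1{t^{p/2}}\int e_{p,t}(f)\dd\m=c_p\,\Ch_p(f)\in[0,\infty].
\]
If $f\in W^{1,p}(\X)$, then moreover $t^{-p/2}e_{p,t}(f)\to c_p|\nabla f|_p^p$ in $L^1(\m)$.
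\end{thm}

\begin{thm}\label{main2}
Let $(\X,\sd,\m)$ be a $\CD(K,\infty)$ space and $f\in L^1(\m)$. Then
\[
\lim_{t\searrow0}\frac1{\sqrt t}\int e_{1,t}(f)\dd\m=\frac2{\sqrt\pi}\,|\mathrm Df|(\X)\in[0,\infty].
\]
In particular, $t^{-1/2}\|\h_t\chi_E-\chi_E\|_1\to\frac2{\sqrt\pi}P(E)$ for every set $E$ of finite measure, where $P(E)$ is the perimeter.
\end{thm}

The curvature assumption cannot simply be dropped, and for $p=1$ it cannot be replaced by doubling and a Poincar\'e inequality (Remark \ref{rem:sharp}). For a nonlinear flow one could also consider $\h_t(|f-f(x)|^p)(x)$ in place of \eqref{eq:def}. We make no claim about that quantity, nor about the bilinear formula \cite[Theorem 1.3]{BPP}.

\subsection*{Strategy of the proof}
Curvature enters through mass conservation and through a partial transport problem, whose solutions can be interpolated with bounded density by a variant of a theorem of Rajala \cite{Raj}.

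For $p=1$ we reduce to sets by coarea, as in \cite{MPPP,BPP}. The dual potentials of the transport problem show that $E$ can be modified on a set of measure $o(r)$ so that its $r$-enlargement adds a measure of at most $rP(E)+o(r)$. This is a form, with a rate, of the relaxation of the Minkowski content in \cite{ADG}. The transport estimate behind it is related to the indeterminacy estimates of \cite{CF,DF}. We then show that $\h_t\chi_E$ is close to the one-dimensional solution composed with a signed distance function. This uses only the subdifferential inequality for the flow and the lower semicontinuity of the total variation, and it replaces the blow-up.

For $p>1$ the same transport problem gives an inequality of Haj\l asz type \cite{Haj} at one scale, with an asymptotically sharp constant. (Bounded interpolations were used in a similar spirit in \cite{GN}.) This inequality tells how far apart the level sets of $f$ are, so that the result for sets can be applied level by level. An energy estimate in the style of Davies and Gaffney controls the tails.

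\section{Preliminaries}
\subsection{Sobolev calculus}
Throughout, $(\X,\sd)$ is complete and separable and $\m$ is a Borel measure that is finite on bounded sets. All sets and functions are Borel. We write $\sd_A$ for the distance from $A$ and $T_J$ for the projection of $\R$ onto a compact interval $J$. For $p\in[1,\infty)$ and $f\in L^p(\m)$,
\[
\Ch_p(f):=\inf\liminf_{n}\int\lip(f_n)^p\dd\m,
\]
where the infimum is over Lipschitz functions $f_n$ with bounded support that converge to $f$ in $L^p$, and $\lip$ is the slope. For $p>1$ let $W^{1,p}(\X):=\{\Ch_p<\infty\}$. On this space $\Ch_p(f)=\int|\nabla f|_p^p\dd\m$, and the minimal relaxed slope $|\nabla f|_p$ has the following properties \cite{AGS,AGS2}.
\begin{itemize}
\item[(S1)] The $f_n$ above can be chosen so that $\lip(f_n)\to|\nabla f|_p$ in $L^p$.
\item[(S2)] If $f_n\to f$ and $|\nabla f_n|_p\le g_n\to g$ in $L^p$, then $f\in W^{1,p}(\X)$ and $|\nabla f|_p\le g$.
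\item[(S3)] $|\nabla f|_p$ is subadditive and local; in particular it vanishes a.e.\ on $\{f=c\}$. For Lipschitz $F\in C^1(\R^2)$ one has $|\nabla F(u,w)|_p\le|\partial_1F||\nabla u|_p+|\partial_2F||\nabla w|_p$.
\end{itemize}
By locality and cut-off, all this extends to locally Sobolev functions, such as Lipschitz ones. Such a function belongs to $W^{1,p}(\X)$ as soon as $f,|\nabla f|_p\in L^p$. We omit the index when $p=2$.

\subsection{Functions of bounded variation}
The functional $\Ch_1(f)=|\mathrm Df|(\X)$ is the total variation, and $P(E):=\Ch_1(\chi_E)$. It is lower semicontinuous in $L^1$ and satisfies the coarea formula $|\mathrm Df|(\X)=\int_\R P(E_s)\dd s$; see \cite{Mir,AD,ADG}. From (S1) and a cut-off we get
\begin{equation}\label{eq:BV}
|\mathrm Dv|(\X)\le\int|\nabla v|\dd\m\qquad\text{for }v\in L^1(\m)\cap W^{1,2}(\X).
\end{equation}

\subsection{The theory of $\CD$ spaces}
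From now on the space is $\CD(K,\infty)$. This means that any two measures in $\mathcal P_2(\X)$ with finite entropy $\Ent(\rho\m)=\int\rho\log\rho\dd\m$ are joined by some $W_2$-geodesic such that
\begin{equation}\label{eq:CD}
\Ent(\mu_\tau)\le(1-\tau)\Ent(\mu_0)+\tau\Ent(\mu_1)-\tfrac K2\tau(1-\tau)W_2^2(\mu_0,\mu_1).
\end{equation}
We put $K^-:=\max\{-K,0\}$. Balls of radius $r$ with a fixed centre have measure at most $Ce^{Cr^2}$ \cite[Theorem 4.24]{St}.

\subsubsection*{Heat flow}
The heat flow is the gradient flow of $\frac12\Ch$ in $L^2(\m)$. Thus $u=\h_tv$ solves $\partial_tu=\Delta u$ for a.e.\ $t$, where
\begin{equation}\label{eq:sub}
\int(u-U)\Delta u\dd\m\le\tfrac12\Ch(U)-\tfrac12\Ch(u)\qquad\text{for all }U\in L^2(\m).
\end{equation}
By \cite[Proposition 4.15, Theorems 4.16 and 4.20]{AGS}, $\h_t$ is an $L^1$-contraction and preserves the bounds $0\le v\le1$. Thanks to the volume growth, it preserves the integral of non-negative functions. Moreover $\Ch(\h_tv)$ is non-increasing in $t$, and
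\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\|\h_tv\|_2^2=-2\Ch(\h_tv),\qquad\Big|\int\zeta(\h_tv-v)\dd\m\Big|\le t\sqrt{\Ch(\zeta)\Ch(v)}\quad\text{for }\zeta,v\in W^{1,2}(\X).
\end{equation}
The $L^1$-contraction also makes $s\mapsto\Loss_t(E_s)\in L^1(\m)$ measurable. In \eqref{eq:def} we use a jointly measurable version.

Suppose that $u$ and a Lipschitz function $w$ take values in $[0,1]$. Let $\beta\in C^1([0,1]^2)$ be such that $\beta$ and its derivatives, evaluated at $(u,w)$, vanish outside a set of finite measure. Taking $U=u-\tau\beta(u,w)$ in \eqref{eq:sub}, using (S3) and letting $\tau\searrow0$, we obtain
\begin{equation}\label{eq:ibp}
\int\beta(u,w)\Delta u\dd\m\le\int\big(-\partial_1\beta\,|\nabla u|^2+|\partial_2\beta|\,|\nabla u||\nabla w|\big)\dd\m .
\end{equation}

\subsubsection*{Geodesic plans}
A \emph{geodesic plan} is a finite measure $\ppi$ on constant-speed geodesics $\gamma\colon[0,1]\to\X$ lying in a fixed bounded set, such that $(\mathrm e_\tau)_\#\ppi\le C\m$ for all $\tau$, where $\mathrm e_\tau(\gamma)=\gamma_\tau$. Let $\ell(\gamma)$ be the length of $\gamma$, and define $\theta_{\ppi}$ by
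\[
\int g\,\theta_{\ppi}\dd\m=\iint_0^1g(\gamma_\tau)\ell(\gamma)\dd\tau\dd\ppi(\gamma).
\]
This function is bounded and has bounded support. By (S1), locally Sobolev functions satisfy
\begin{equation}\label{eq:ug}
\int|f(\gamma_1)-f(\gamma_0)|\dd\ppi\le\int|\nabla f|_p\,\theta_{\ppi}\dd\m .
\end{equation}

\begin{defn}
We say that $g\ge0$ \emph{controls} $f$ if, for every geodesic plan $\ppi$ and every compact interval $J$,
\[
\int|T_Jf(\gamma_1)-T_Jf(\gamma_0)|\dd\ppi\le\int_{\{f\in J\}}g\,\theta_{\ppi}\dd\m .
\]
\end{defn}
By \eqref{eq:ug} and locality, $|\nabla f|_p$ controls $f$ whenever $f\in W^{1,p}(\X)$.

\section{Main part}
\subsection{Auxiliary results}
The first lemma is \cite[Theorem 1.3]{Raj}, with the diameter of the supports replaced by the length of the transport. We give a proof, which follows Rajala's idea of spreading the excess mass of a midpoint. Optimal couplings always refer to the cost $\sd^2$.

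\begin{lem}\label{lem:raj}
Let $\mu_0,\mu_1\le C\m$ have bounded support and the same positive mass. Assume that all their optimal couplings are concentrated on $\{\sd\le D\}$. Then there is a geodesic plan $\ppi$ such that $(\mathrm e_0,\mathrm e_1)_\#\ppi$ is an optimal coupling of $\mu_0,\mu_1$ and $(\mathrm e_\tau)_\#\ppi\le Ce^{K^-D^2}\m$ for all $\tau$.
\end{lem}
\begin{proof}
Let $\nu$ be a $W_2$-midpoint. Gluing any optimal couplings of $(\mu_0,\nu)$ and $(\nu,\mu_1)$ gives a measure on triples with $\sd(x,z)=\sd(z,y)=\sd(x,y)/2$, whose $(x,y)$-marginal is optimal. Hence all midpoints live on one bounded set $\Omega$, and both pairs satisfy the assumption on couplings with $D/2$.

It is therefore enough to find a midpoint bounded by $C_0\m$, where $C_0:=Ce^{K^-D^2/8}$. Indeed, iteration and completion then give a $W_2$-geodesic bounded by $Ce^{K^-D^2/6}\m$, and this lifts to a measure on geodesics by \cite{Lis}.

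Let $I\subseteq L^1(\Omega)$ be the set of densities of absolutely continuous midpoints. It is closed and convex, and it is non-empty by \eqref{eq:CD}. Let $\rho\in I$ and let $Z$ be a set with $M:=\int_Z\rho\dd\m>0$. Restrict the measure on triples to $\{z\in Z\}$ and apply \eqref{eq:CD} to its first and last marginals. This gives $\tilde\rho\ge0$ with
\begin{equation}\label{eq:spread}
\int\tilde\rho\dd\m=M,\qquad\int\tilde\rho\log\tilde\rho\dd\m\le M\log C_0,\qquad\rho-\rho\chi_Z+\tilde\rho\in I.
\end{equation}

We claim that $\inf_{\rho\in I}\int(\rho-C_2)_+\dd\m=0$ for every $C_2>C_0$. Letting $C_2\searrow C_0$, the claim produces a uniformly integrable sequence in $I$, and any weak limit of it is the required midpoint.

Suppose that the infimum is some $M_0>0$. Fix $C_1\in(C_0,C_2)$, $\delta\in(0,C_1)$ and $\lambda>0$. By Ekeland's principle there is $\rho\in I$ that minimizes
\[
I\ni\rho'\mapsto\int_\Omega e^{-\lambda\rho'}\dd\m+\tfrac\lambda2e^{-\lambda C_2}\|\rho'-\rho\|_1 .
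\]
By averaging, choose $L\in[C_1,C_2]$ with $\m(\{L-\delta<\rho\le L\})\le\delta\,\m(\Omega)/(C_2-C_1)$. Apply \eqref{eq:spread} with $Z=\{\rho>L\}$, so that $M\ge M_0$. Differentiating in the direction $\tilde\rho-\rho\chi_Z$ gives $\int e^{-\lambda\rho}\tilde\rho\dd\m\le2e^{-\lambda L}M$.

Hence $\tilde\rho$ has mass at most $2e^{-\lambda\delta}M$ outside $Z':=\{\rho>L-\delta\}$. Also $C_1\m(Z')\le M+O(\delta)$. Use the inequality $\tilde\rho\log\tilde\rho\ge\tilde\rho\log a+\tilde\rho-a$ with $a=C_1$ on $Z'$ and $a=\delta$ on $\Omega\setminus Z'$. Together with \eqref{eq:spread}, it yields
\[
M\log(C_1/C_0)\le2e^{-\lambda\delta}M\log(C_1/\delta)+O(\delta),
\]
where $O(\delta)$ is independent of $\lambda$. As $M\ge M_0$, this is false if $\delta$ is small and then $\lambda$ is large.
\end{proof}

\begin{lem}\label{lem:dual}
Let $A,B$ be disjoint sets, one of them of finite measure, and let $D,\eps>0$. There are functions $\alpha\ge0$ on $A$ and $\beta\ge0$ on $B$, and a geodesic plan $\ppi$ concentrated on geodesics from $A$ to $B$ of length at most $D$, such that $(\mathrm e_\tau)_\#\ppi\le e^{K^-D^2}\m$ and
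\[
\alpha(x)+\beta(y)\ge D^2-\sd(x,y)^2\ \text{ on }A\times B,\qquad\int_A\alpha\dd\m+\int_B\beta\dd\m\le\int(D^2-\ell^2)\dd\ppi+\eps .
\]
\end{lem}
\begin{proof}
By symmetry let $\m(A)<\infty$. Choose compact sets $K_0\subseteq A$ and $K_1\subseteq B':=B\cap\{\sd_{K_0}<D\}$ such that $A\setminus K_0$ and $B'\setminus K_1$ have small measure. Let $\pi$ maximize $\int(D^2-\sd^2)\dd\pi$ among the non-negative measures on $K_0\times K_1$ with marginals at most $\m$.

Apply Kantorovich duality after adding to each $K_i$ a point that absorbs the unused mass. It shows that the maximum equals the infimum of $\int_{K_0}\alpha\dd\m+\int_{K_1}\beta\dd\m$ over continuous $\alpha,\beta\ge0$ with $\alpha(x)+\beta(y)\ge D^2-\sd(x,y)^2$. Take an almost optimal pair, and extend it by $D^2$ on $A\setminus K_0$ and on $B'\setminus K_1$, and by $0$ on $B\setminus B'$.

Every optimal coupling of the marginals of $\pi$ is again a maximizer, so it is concentrated on $\{\sd\le D\}$. Lemma \ref{lem:raj} now provides $\ppi$. If $\pi=0$, take $\ppi=0$.
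\end{proof}

We treat the case $p=1$ first. Let $E$ have finite measure and finite perimeter $P:=P(E)$. We assume that $E$ and $\X\setminus E$ have positive measure, since otherwise $P=0$ and $\Loss_t(E)=0$. Put
\[
\mathsf S(r):=\inf\big\{\m(\X\setminus(A\cup B))\ :\ A\subseteq E,\ B\subseteq\X\setminus E,\ \sd(A,B)\ge r\big\}.
\]
For such $A,B$, let $S:=\X\setminus(A\cup B)$ and $w:=(1-\sd_A/r)_+$. By locality,
\begin{equation}\label{eq:w}
|w-\chi_E|\le\chi_S,\qquad r|\nabla w|\le\chi_S .
\end{equation}

\begin{defn}
Sets $A_t\subseteq E$ and $B_t\subseteq\X\setminus E$, given for small $t$ or along a sequence $t\searrow0$, form an \emph{admissible family} if $Z_t:=\X\setminus(A_t\cup B_t)$ has measure $o(\sqrt t)$ and, for every $R\in\mathbb N$, each of the sets
\[
\{\sd_{A_t}<R\sqrt t\}\setminus E,\qquad\{\sd_{B_t}<R\sqrt t\}\cap E
\]
has measure at most $RP\sqrt t+o(\sqrt t)$.
\end{defn}
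A family remains admissible if sets of measure $o(\sqrt t)$ are removed from $A_t$ and $B_t$.

\begin{prop}\label{prop:sep}
For all $r>0$ it holds that $\mathsf S(r)\le e^{3K^-r^2}rP$. Moreover, admissible families exist.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:dual} to $E$ and $\X\setminus E$ with $D^2=3r^2$, and put $\kappa:=e^{3K^-r^2}$. If $w_n$ is Lipschitz, then
\[
\int\frac{|w_n(\gamma_1)-w_n(\gamma_0)|}{\ell(\gamma)}\dd\ppi\le\iint_0^1\lip(w_n)(\gamma_\tau)\dd\tau\dd\ppi\le\kappa\int\lip(w_n)\dd\m .
\]
Letting $w_n\to\chi_E$, Fatou's lemma gives $\int\ell^{-1}\dd\ppi\le\kappa P$. Put $F(a):=\m(\{\alpha>a\})$ and $G(a):=\m(\{\beta>a\})$. Since $3r^2-\ell^2\le2r^3/\ell$, we obtain
\begin{equation}\label{eq:FG}
\int_0^\infty(F+G)\dd a\le2r^3\kappa P+\eps .
\end{equation}
For $0\le a\le2r^2$, the sets $\{\alpha\le a\}$ and $\{\beta\le2r^2-a\}$ are at distance at least $r$. Hence
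\begin{equation}\label{eq:FG2}
F(a)+G(2r^2-a)\ge\mathsf S(r).
\end{equation}
Integrating in $a$ and letting $\eps\searrow0$ proves the first claim.

Now take $\eps=r^4$ and let $r\searrow0$. By \eqref{eq:w}, \eqref{eq:BV} and lower semicontinuity, $\mathsf S(r)\ge rP-o(r)$. So \eqref{eq:FG2} accounts for all of \eqref{eq:FG}, up to $o(r^3)$. For fixed $\eta\in(0,1/2)$ it follows that
\[
\int_{2r^2}^\infty F\dd a=o(r^3),\qquad\int_0^{\eta r^2}G\dd a\le\eta r^3P+o(r^3).
\]
By monotonicity, $F((2+\eta)r^2)=o(r)$ and $G(\eta r^2)\le rP+o(r)$.

Let $A:=\{\alpha\le(2+\eta)r^2\}$. Every $y\notin E$ with $\sd_A(y)<r\sqrt{1-2\eta}$ satisfies $\beta(y)>\eta r^2$. Choosing $r=R\sqrt{t/(1-2\eta)}$, we have found $A_t^{R,\eta}\subseteq E$ with
\[
\m(E\setminus A_t^{R,\eta})=o(\sqrt t),\qquad\m(\{\sd_{A_t^{R,\eta}}<R\sqrt t\}\setminus E)\le\frac{RP\sqrt t}{\sqrt{1-2\eta}}+o(\sqrt t).
\]
Let $A_t$ be the intersection of the sets $A_t^{R,1/j}$ over $R\le n(t)$ and $3\le j\le n(t)$, where $n(t)\to\infty$ slowly enough. Exchanging $\alpha$ and $\beta$ gives $B_t$.
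\end{proof}

\begin{lem}\label{lem:rough}
For every set $E$ of finite measure, possibly with $P(E)=\infty$,
\[
\|\Loss_t(E)\|_1\le8e^{3K^-t}\sqrt t\,P(E),\qquad P(E)\le6\liminf_{t\searrow0}t^{-1/2}\|\Loss_t(E)\|_1 .
\]
\end{lem}
\begin{proof}
Let $u:=\h_t\chi_E$, and take $w$ as in \eqref{eq:w} with $r=\sqrt t$. By mass conservation, the $L^1$-contraction and \eqref{eq:energy},
\[
\tfrac12\|\Loss_t(E)\|_1=\int\chi_E(\chi_E-u)\dd\m\le\int w(w-\h_tw)\dd\m+3\m(S)\le4\m(S).
\]
The first bound follows from Proposition \ref{prop:sep}.

Next, $\|\Loss_t(E)\|_1\ge\int u(1-u)\dd\m=\|\chi_E\|_2^2-\|u\|_2^2\ge2t\,\Ch(u)$. Thus $v:=3u^2-2u^3$ satisfies
\[
\int|\nabla v|\dd\m\le6\|u(1-u)\|_2\sqrt{\Ch(u)}\le6t^{-1/2}\|\Loss_t(E)\|_1,\qquad|v-\chi_E|\le2\Loss_t(E).
\]
The second bound follows from \eqref{eq:BV} and lower semicontinuity.
\end{proof}

Let $\Phi(z):=(4\pi)^{-1/2}\int_{-\infty}^ze^{-y^2/4}\dd y$. Then $\Phi(z/\sqrt t)$ solves the heat equation on $\R$, and
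\begin{equation}\label{eq:cp}
p\int_\R|z|^{p-1}\Phi(-|z|)\dd z=c_p,\qquad c_1=\frac2{\sqrt\pi}.
\end{equation}
Let $\Phi_R$ be equal to $\Phi$ on $(-R,R)$ and to $\chi_{(0,\infty)}$ elsewhere. The next theorem is the core of the paper.

\begin{thm}\label{thm:profile}
Let $(A_t,B_t)$ be an admissible family for $E$, and put $\varphi:=(\sd_{B_t}-\sd_{A_t})/\sqrt t$. Then
\[
\lim_{R\to\infty}\limsup_{t\searrow0}\frac1{\sqrt t}\|\h_t\chi_E-\Phi_R(\varphi)\|_1=0 .
\]
\end{thm}
\begin{proof}
\textsc{Step 1: the distribution of $\varphi$.} We have $\varphi=\sd_{B_t}/\sqrt t$ on $A_t$ and $\varphi=-\sd_{A_t}/\sqrt t$ on $B_t$. Therefore, for $R\in\mathbb N$,
\begin{equation}\label{eq:phi}
\sqrt t\,|\nabla\varphi|\le1+\chi_{Z_t},\qquad\m(\{|\varphi|<R\})\le2RP\sqrt t+o(\sqrt t).
\end{equation}
Let $0\le\omega\in C_c(\R)$, and let $\Omega$ be its primitive vanishing at $-\infty$. Then $\Omega(\varphi)\to(\int\omega)\chi_E$ in $L^1$. Lower semicontinuity gives $P\int\omega\le\liminf t^{-1/2}\int\omega(\varphi)\dd\m$. So every vague limit of $t^{-1/2}\varphi_\#\m$ is at least $P\mathcal L^1$, and by \eqref{eq:phi} it equals $P\mathcal L^1$. Hence
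\begin{equation}\label{eq:equi}
\int F(\varphi)\dd\m=P\sqrt t\int_\R F\dd z+o(\sqrt t)
\end{equation}
for bounded, piecewise continuous $F$ with compact support. The error is uniform over bounded equicontinuous families with a common support. In particular $\m(E\triangle\{\varphi>0\})=o(\sqrt t)$.

\smallskip\noindent\textsc{Step 2: a one-dimensional profile.} Fix $\eps\in(0,1)$ and an integer $R\ge2$. Let $\zeta\in C_c^\infty(-R,R)$ be even, non-increasing in $|z|$ and equal to $1$ on $[1-R,R-1]$, with $|\zeta'|+|\zeta''|\le C$. In this proof $C$ is an absolute constant and $C_\eps$ depends only on $\eps$. For $\sigma\in[0,1]$ set
\[
V(\sigma,z):=\zeta(z)\Phi\big(z/\sqrt{\sigma+\eps}\big)+(1-\zeta(z))\chi_{(0,\infty)}(z).
\]
Then $V$ is smooth, $V_z\ge0$, and $\int|V_\sigma-V_{zz}|\dd z\le Ce^{-R}$. Put
\[
U_\sigma:=V(\sigma,\varphi)\in L^1(\m)\cap W^{1,2}(\X),\qquad u_\sigma:=\h_{t\sigma}U_0 .
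\]
Below, $V$ and its derivatives are evaluated at $(\sigma,\varphi)$, and all error terms are uniform in $\sigma$.

\smallskip\noindent\textsc{Step 3: a lower bound for the gradient.} We claim that
\begin{equation}\label{eq:cal}
\int\big(\sqrt t\,V_z|\nabla u_\sigma|+u_\sigma V_{zz}\big)\dd\m\ge-o(\sqrt t).
\end{equation}
Let $L:=\max|V_{zz}|$ and $v:=u_\sigma V_z+L(R+T_{[-R,R]}\varphi)$. The bounded functions $v$ and $2LR\chi_E$ agree outside $\{|\varphi|<R\}\cup Z_t$. Thus $v\to2LR\chi_E$ in $L^1$, uniformly in $\sigma$. Since $L+u_\sigma V_{zz}\ge0$, the chain rule gives
\[
|\nabla v|\le V_z|\nabla u_\sigma|+(L+u_\sigma V_{zz})|\nabla\varphi|\chi_{\{|\varphi|<R\}}.
\]
By lower semicontinuity and \eqref{eq:phi},
\[
2LRP\sqrt t-o(\sqrt t)\le\sqrt t\int|\nabla v|\dd\m\le\int\big(\sqrt t\,V_z|\nabla u_\sigma|+u_\sigma V_{zz}\big)\dd\m+2LRP\sqrt t+o(\sqrt t),
\]
which is \eqref{eq:cal}.

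\smallskip\noindent\textsc{Step 4: comparison where $|\varphi|<R$.} By \eqref{eq:phi}, $t\,\Ch(U_\sigma)\le\int V_z^2\dd\m+o(\sqrt t)$. Also $\frac t2|\nabla u_\sigma|^2\ge\sqrt t\,V_z|\nabla u_\sigma|-\frac12V_z^2$. Using \eqref{eq:sub} and then \eqref{eq:cal}, we get
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm d\sigma}\|u_\sigma-U_\sigma\|_2^2
&\le\frac t2\Ch(U_\sigma)-\frac t2\Ch(u_\sigma)-\int(u_\sigma-U_\sigma)V_\sigma\dd\m\\
&\le\int\big(V_z^2+u_\sigma V_{zz}-(u_\sigma-U_\sigma)V_\sigma\big)\dd\m+o(\sqrt t)\\
&=\int(VV_z)_z\dd\m-\int(u_\sigma-U_\sigma)(V_\sigma-V_{zz})\dd\m+o(\sqrt t).
\end{align*}
By \eqref{eq:equi} and $|u_\sigma-U_\sigma|\le1$, the last line is at most $Ce^{-R}P\sqrt t+o(\sqrt t)$. Integrating in $\sigma$ and applying the Cauchy--Schwarz inequality,
\[
\int_{\{|\varphi|<R\}}|u_1-U_1|\dd\m\le C\sqrt{Re^{-R}}\,P\sqrt t+o(\sqrt t).
\]

\smallskip\noindent\textsc{Step 5: conclusion.} Let $\vartheta_-$ and $\vartheta_+$ be the piecewise affine functions that rise from $0$ to $1$ on $[-R,-R/2]$ and on $[R/2,R]$, respectively, and are constant elsewhere. By \eqref{eq:energy}, \eqref{eq:phi} and \eqref{eq:equi},
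\[
\Big|\int\vartheta_\pm(\varphi)(u_1-U_0)\dd\m\Big|\le t\sqrt{\Ch(\vartheta_\pm(\varphi))\Ch(U_0)}\le C_\eps R^{-1/2}P\sqrt t+o(\sqrt t).
\]
By mass conservation, the same bound holds with $1-\vartheta_-$ in place of $\vartheta_-$. The integrals of $(1-\vartheta_-(\varphi))U_0$ and of $\vartheta_+(\varphi)(1-U_0)$ are at most $Ce^{-R/2}P\sqrt t+o(\sqrt t)$. Therefore
\[
\int_{\{\varphi\le-R\}}u_1\dd\m+\int_{\{\varphi\ge R\}}(1-u_1)\dd\m\le C_\eps R^{-1/2}P\sqrt t+o(\sqrt t).
\]
Finally, the $L^1$-contraction and \eqref{eq:equi} give
\begin{gather*}
\|\h_t\chi_E-u_1\|_1\le\|\chi_E-U_0\|_1\le C\sqrt\eps\,P\sqrt t+o(\sqrt t),\\
\|U_1-\Phi_R(\varphi)\|_1\le C(\eps+e^{-R})P\sqrt t+o(\sqrt t).
\end{gather*}
So the $\limsup$ in the statement is at most $(C\sqrt\eps+C_\eps R^{-1/2})P$. Let $R\to\infty$ and then $\eps\searrow0$.
\end{proof}

\begin{cor}\label{cor:sets}
Let $E$ have finite measure and finite perimeter.
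\begin{itemize}
\item[i)] $t^{-1/2}\|\Loss_t(E)\|_1\to c_1P(E)$ as $t\searrow0$.
\item[ii)] For every geodesic plan $\ppi$,
\[
c_1\int|\chi_E(\gamma_1)-\chi_E(\gamma_0)|\dd\ppi\le\liminf_{t\searrow0}\frac1{\sqrt t}\int\Loss_t(E)\,\theta_{\ppi}\dd\m .
\]
\item[iii)] Let $\lambda>0$, $t_n\searrow0$ and $\m(Y_n)=o(\sqrt{t_n})$. Let $F_n$ be the set of points $x$ such that $\sd(x,y)\ge\lambda\sqrt{t_n}$ for all $y\notin Y_n$ with $\chi_E(y)\ne\chi_E(x)$. Then
\[
\int_{F_n}\big(\Loss_{t_n}(E)-\Phi(-\lambda)\big)_+\dd\m=o(\sqrt{t_n}).
\]
\end{itemize}
\end{cor}
\begin{proof}
Outside a set of measure $o(\sqrt t)$ we have
\begin{equation}\label{eq:abs}
|\Phi_R(\varphi)-\chi_E|=\Phi(-|\varphi|)\chi_{\{|\varphi|<R\}}.
\end{equation}
Item i) follows from this, Theorem \ref{thm:profile}, \eqref{eq:equi} and \eqref{eq:cp}.

For ii), let $\Omega_R$ be the primitive of $\Phi(-|z|)\chi_{(-R,R)}(z)$ vanishing at $-\infty$. Then $\Omega_R(\varphi)\to\Omega_R(R)\chi_E$ in $L^1$. By \eqref{eq:phi}, \eqref{eq:abs} and Theorem \ref{thm:profile},
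\[
\lim_{R\to\infty}\limsup_{t\searrow0}\int\big(|\nabla\Omega_R(\varphi)|-t^{-1/2}\Loss_t(E)\big)_+\dd\m=0 .
\]
Apply \eqref{eq:ug} to $\Omega_R(\varphi)$, let $t\searrow0$, and note that $\Omega_R(R)\to c_1$ as $R\to\infty$.

For iii), remove $Y_n$ from both sets of an admissible family. For the new family, $|\varphi|\ge\lambda$ on $F_n\setminus Z_{t_n}$. The claim follows from \eqref{eq:abs} and Theorem \ref{thm:profile}.
\end{proof}

We turn to $p\in(1,\infty)$. The next lemma converts an inequality at scale $r$ into a gradient bound.

\begin{lem}\label{lem:reg}
Let $\rho\colon\X\to[0,\infty]$ satisfy $|f(x)-f(y)|\le\rho(x)+\rho(y)$ whenever $\sd(x,y)\le r$. For every compact interval $J$ there is a Lipschitz function $w_J$ such that, for all $q\in(1,\infty)$,
\[
T_J(f-\rho)\le w_J\le T_J(f+\rho),\qquad r|\nabla w_J|_q\le\mathcal L^1\big(J\cap[f-\rho,f+\rho]\big).
\]
\end{lem}
\begin{proof}
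The function $\psi_s:=\min\{1,\sd_{\{f+\rho<s\}}/r\}$ vanishes on $\{f+\rho<s\}$ and equals $1$ on $\{f-\rho>s\}$. By locality, $r|\nabla\psi_s|_q\le\chi_{\{|f-s|\le\rho\}}$. Set $w_J:=\min J+\int_J\psi_s\dd s$. Since $\psi_s$ is monotone in $s$, the Riemann sums converge uniformly, and the gradient bound follows from subadditivity and (S2).
\end{proof}

\begin{prop}\label{prop:haj}
Let $f,g\in L^p(\m)$, and assume that $g$ controls $f$. Then for small $r>0$ there are $g_r\colon\X\to[0,\infty]$, with $g_r\to g$ in $L^p(\m)$ as $r\searrow0$, such that
\begin{equation}\label{eq:haj}
|f(x)-f(y)|\le\frac r2\big(g_r(x)+g_r(y)\big)\qquad\text{whenever }\sd(x,y)\le r .
\end{equation}
Moreover, $f\in W^{1,p}(\X)$ and $|\nabla f|_p\le g$.
\end{prop}
\begin{proof}
\textsc{Step 1: separating level sets.} Let $a\ge0$ be $L$-Lipschitz, let $M,\delta,\eps>0$ and $r<D\le1$, and put $b:=D(M+LD)+\delta$. We claim that there is a set $S$ with
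\begin{equation}\label{eq:S}
\m(S)\le\frac{2D^2}{D^2-r^2}\cdot\frac{e^{K^-}D}\delta\Big(\frac b\delta+1\Big)\int(g-a)_+\dd\m+\eps
\end{equation}
and
\begin{equation}\label{eq:S2}
f(y)-f(x)\le D(a(x)+LD)+2\delta\qquad\text{if }x,y\notin S,\ \ \sd(x,y)\le r,\ \ a(x)\le M .
\end{equation}
For $s\in\delta\mathbb Z$ consider
\[
A_s:=\{a\le M,\ f+D(a+LD)+\delta\le s\},\qquad B_s:=\{f\ge s\},\qquad J_s:=[s-b,s].
\]
One of $A_s,B_s$ has finite measure, so Lemma \ref{lem:dual} gives $\alpha,\beta,\ppi$, with an error $\eps_s$ as small as we wish. For $\ppi$-a.e.\ $\gamma$,
\[
T_{J_s}f(\gamma_1)-T_{J_s}f(\gamma_0)\ge D(a(\gamma_0)+LD)+\delta\ge\ell(\gamma)\int_0^1a(\gamma_\tau)\dd\tau+\delta .
\]
Since $g$ controls $f$ and $\theta_{\ppi}\le e^{K^-}D$, the total mass $|\ppi|$ satisfies
\[
\delta|\ppi|\le e^{K^-}D\int_{\{f\in J_s\}}(g-a)_+\dd\m .
\]
Let $S_s$ be the set where $\alpha$ or $\beta$ is at least $(D^2-r^2)/2$. Then $\m(S_s)\le2(D^2|\ppi|+\eps_s)/(D^2-r^2)$, and $\sd(x,y)>r$ for $x\in A_s\setminus S_s$ and $y\in B_s\setminus S_s$.

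Take $S:=\bigcup_sS_s$. Each real number lies in at most $b/\delta+1$ of the intervals $J_s$, which gives \eqref{eq:S}. A pair violating \eqref{eq:S2} would belong to $A_s\times B_s$ for some $s$, which is impossible.

\smallskip\noindent\textsc{Step 2: a rough inequality.} Let $r\le1/2$. For $j\in\mathbb Z$ use Step 1 with $a\equiv M=2^j$, $L=0$, $D=2r$ and $\delta=2^jr$. We get sets $S^j$ such that $|f(x)-f(y)|\le2^{j+2}r$ if $x,y\notin S^j$ and $\sd(x,y)\le r$, and
\[
2^{jp}\m(S^j)\le C2^{j(p-1)}\int(g-2^j)_+\dd\m+2^{-|j|}.
\]
The right-hand side does not depend on $r$, and it is summable in $j$ because $p>1$. Therefore $G_r:=\sup_j2^{j+3}\chi_{S^j}$ satisfies
\begin{gather}
|f(x)-f(y)|\le r\max\{G_r(x),G_r(y)\}\qquad\text{if }\sd(x,y)\le r,\label{eq:G}\\
\lim_{M\to\infty}\sup_r\int_{\{G_r>M\}}G_r^p\dd\m=0,\qquad\lim_{\eta\searrow0}\sup_r\|\min\{G_r,\eta\}\|_p=0.\label{eq:G2}
\end{gather}

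\smallskip\noindent\textsc{Step 3: the sharp inequality.} Let $\eta\in(0,1)$ and $M>1$. Choose an $L$-Lipschitz function $a_0\ge0$ with $\|a_0-g\|_p\le\xi$, where $\xi>0$ is small. Use Step 1 with $a=a_0+\eta$, with $M+\eta$ in place of $M$, and with $D=(1+\eta)r$, $\delta=\eta r$, $\eps=\xi^p$. Assume that $r$ is so small that $LD\le\eta$. Since $(g-a)_+\le\eta^{1-p}|g-a_0|^p$, we get $\m(S)\le C(K,p,\eta,M)\xi^p$.

Let $S':=S\cup\{a_0>M\}\cup\{G_r>M\}$. By \eqref{eq:S2},
\[
|f(x)-f(y)|\le r\Big((1+\eta)\frac{a_0(x)+a_0(y)}2+7\eta\Big)\qquad\text{if }x,y\notin S',\ \ \sd(x,y)\le r .
\]
Define
\[
g_r:=(1+\eta)a_0+2\min\{G_r,7\eta\}+2\max\{G_r,M\}\chi_{S'} .
\]
Then \eqref{eq:haj} holds. It follows from \eqref{eq:G} if one of the two points is in $S'$, or if $G_r\le7\eta$ at both points. In the remaining case it follows from the previous inequality. Moreover,
\[
\int_{S'}\max\{G_r,M\}^p\dd\m\le\int_{\{G_r>M\}}G_r^p\dd\m+M^p\m(S)+M^p\m(\{g>M/2\})+2^p\xi^p .
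\]
Choose $\eta$ small, $M$ large and then $\xi$ small. By \eqref{eq:G2}, $\|g_r-g\|_p$ is as small as we wish for all small $r$. A diagonal argument gives $g_r\to g$.

Finally, apply Lemma \ref{lem:reg} with $\rho=rg_r/2$ and $J=[-1/r,1/r]$. Then $w_J\to f$ in $L^p$ and $|\nabla w_J|_p\le g_r$, so the last claim follows from (S2).
\end{proof}

The following tail estimate uses no curvature.

\begin{lem}\label{lem:gaffney}
Let $q\ge3$, let $\m(E)<\infty$ and let $w\colon\X\to[0,1]$ be Lipschitz. Let $u_t=\h_t\chi_E$, or else let $u_t=1-\h_t\chi_E$ and assume $\m(\{w<1\})<\infty$. Then
\[
\int_{\{w=0\}}u_t\dd\m\le C_q\int\big((u_0-w^q)_++t^{q/2}|\nabla w|^q\big)\dd\m .
\]
\end{lem}
\begin{proof}
For $\eps>0$ put $W:=w^q+\eps$ and $B(u,w):=(u-W)_+^qu^{1-q}$. This function is of class $C^2$, and $B(u_t,w)$ vanishes outside a set whose measure is bounded uniformly in $t$. Write $B=u\psi(W/u)$ with $\psi(y)=(1-y)_+^q$. On $\{u>W\}$, with $y=W/u$,
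\[
B_{uu}=\frac{y^2\psi''(y)}u,\qquad B_{uw}=-qw^{q-1}\frac{y\psi''(y)}u,\qquad\frac{B_{uw}^2}{4B_{uu}}=\frac{q^2w^{2q-2}\psi''(y)}{4u}\le q^4B^{1-2/q}.
\]
The last inequality uses $w^q\le u$. Let $\mathcal B(t):=\int B(u_t,w)\dd\m$. In both cases, \eqref{eq:ibp} gives
\[
\mathcal B'\le\int\big(-B_{uu}|\nabla u_t|^2+|B_{uw}||\nabla u_t||\nabla w|\big)\dd\m\le q^4\int B^{1-2/q}|\nabla w|^2\dd\m\le q^4\mathcal B^{1-2/q}\big\||\nabla w|\big\|_q^2 .
\]
Thus $\mathcal B(t)\le C_q\big(\mathcal B(0)+t^{q/2}\int|\nabla w|^q\dd\m\big)$. To conclude, note that $B(u_0,w)\le(u_0-w^q)_+$ and that $B(u,0)\nearrow u$ as $\eps\searrow0$.
\end{proof}

For $f\in L^p(\m)$ we now rescale the level variable and set
\[
k_t(x,z):=\Loss_t\big(E_{f(x)+z\sqrt t}\big)(x)\in[0,1],\qquad H_t(x):=\int_\R k_t(x,z)\dd z .
\]
Since $0\le k_t\le1$, we have
\begin{equation}\label{eq:k}
t^{-p/2}e_{p,t}(f)=p\int_\R|z|^{p-1}k_t(\cdot,z)\dd z\ge2^{1-p}H_t^p .
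\end{equation}
Fix $q:=p+2$ and put $\Theta(a,y):=y^{p-2}(y+a)\min\{1,a/y\}^q$. Note that $\int_0^\infty\Theta(a,y)\dd y=C_pa^p$.

\begin{lem}\label{lem:tail}
Let $f\in W^{1,p}(\X)$ and $g:=|\nabla f|_p$. For every closed interval $I\subseteq\R$ and every $M\ge0$,
\[
\limsup_{t\searrow0}\iint_{\{f(x)+z\sqrt t\in I\}}\big(|z|^{p-1}-M^{p-1}\big)_+k_t\dd z\dd\m\le C\int_{\{f\in I\}}\int_M^\infty\Theta(g,y)\dd y\dd\m ,
\]
where $C$ depends only on $p$.
\end{lem}
\begin{proof}
Let $r=\sqrt t$ and $\rho=rg_r/2$, with $g_r$ from Proposition \ref{prop:haj}. We claim that for $s\ne0$ and $\delta>0$
\begin{equation}\label{eq:tail}
\int_{\{|f-s|\ge\delta\}}\Loss_t(E_s)\dd\m\le C\int_{\{|f-s|\le\delta+\rho\}}\min\{1,\rho/\delta\}^q\dd\m .
\end{equation}
Replacing $f$ with $-f$, we may assume $s>0$. Take $J=[s-2\delta/3,s-\delta/3]$ in Lemma \ref{lem:reg}, and let $w:=3(w_J-\min J)/\delta$. Then
\begin{gather*}
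\{f>s,\ w<1\}\cup\{f\le s-\delta,\ w>0\}\subseteq\{\rho\ge\delta/3,\ |f-s|\le\delta+\rho\},\\
r|\nabla w|\le\min\{1,6\rho/\delta\}\,\chi_{\{|f-s|\le\delta+\rho\}} .
\end{gather*}
So the first case of Lemma \ref{lem:gaffney} bounds the integral over $\{f\le s-\delta\}$. For $\{f\ge s+\delta\}$ use the second case, with $J=[s+\delta/3,s+2\delta/3]$ and $w:=3(\max J-w_J)/\delta$. This is allowed because $\{w<1\}\subseteq\{f+\rho>s\}$ has finite measure. This proves \eqref{eq:tail}.

Put $\delta=ry$ in \eqref{eq:tail}, and integrate against $r^{-1}\dd s$ over $I$ and against $(p-1)y^{p-2}\dd y$ over $(M,\infty)$. The double integral in the statement is then at most
\[
C\int\!\!\int_M^\infty\chi_{\{\operatorname{dist}(f,I)\le r(y+g_r)\}}\,\Theta(g_r,y)\dd y\dd\m .
\]
Since $g_r\to g$ in $L^p$, Scheff\'e's lemma gives $\Theta(g_r,y)\to\Theta(g,y)$ in $L^1(\m\otimes\mathcal L^1)$. The claim follows.
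\end{proof}

\begin{lem}\label{lem:member}
Let $f\in L^p(\m)$ and $t_n\searrow0$ satisfy $\sup_nt_n^{-p/2}\int e_{p,t_n}(f)\dd\m<\infty$. Then $f\in W^{1,p}(\X)$, and $\int_{\{|s|>b\}}P(E_s)\dd s<\infty$ for all $b>0$. Moreover, $(H_{t_n})$ is bounded in $L^p$, and each of its weak limits $H$ satisfies $H\ge c_1|\nabla f|_p$.
\end{lem}
\begin{proof}
The $L^p$ bound follows from \eqref{eq:k}, and we may assume $H_{t_n}\rightharpoonup H$. For each $\eps>0$ the assumption gives
\begin{equation}\label{eq:far}
\frac1{\sqrt{t_n}}\iint_{\{|f(x)-s|\ge\eps\}}\Loss_{t_n}(E_s)\dd\m\dd s\le C\eps^{1-p}t_n^{(p-1)/2}\to0 .
\end{equation}
Taking $\eps=b/2$, we get
\[
\frac1{\sqrt{t_n}}\int_{\{|s|>b\}}\|\Loss_{t_n}(E_s)\|_1\dd s\le\int_{\{|f|>b/2\}}H_{t_n}\dd\m+o(1),
\]
and the right-hand side is bounded. Fatou's lemma and Lemma \ref{lem:rough} prove the claim on perimeters.

Let $\ppi$ be a geodesic plan and $J$ a compact interval. Integrate Corollary \ref{cor:sets} ii) over $s\in J$. By Fatou's lemma and \eqref{eq:far},
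\[
c_1\int|T_Jf(\gamma_1)-T_Jf(\gamma_0)|\dd\ppi\le\liminf_n\frac1{\sqrt{t_n}}\int_J\!\int\Loss_{t_n}(E_s)\theta_{\ppi}\dd\m\dd s\le\int_{\{\operatorname{dist}(f,J)<\eps\}}H\theta_{\ppi}\dd\m .
\]
Letting $\eps\searrow0$, we see that $H/c_1$ controls $f$. Proposition \ref{prop:haj} concludes the proof.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main1}]
If $f\notin W^{1,p}(\X)$, the limit is $+\infty$ by Lemma \ref{lem:member}. Let $f\in W^{1,p}(\X)$, and put $g:=|\nabla f|_p$ and $k(x,z):=\Phi(-|z|/g(x))$, with $k=0$ where $g=0$. By \eqref{eq:cp} and \eqref{eq:k}, it suffices to show that
\begin{equation}\label{eq:goal}
\iint|z|^{p-1}|k_t-k|\dd z\dd\m\to0\qquad\text{as }t\searrow0.
\end{equation}
We fix $t_n\searrow0$ and pass freely to subsequences. By Lemma \ref{lem:tail} with $I=\R$ and $M=0$, the assumption of Lemma \ref{lem:member} holds for large $n$.

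\smallskip\noindent\textsc{Step 1: upper bound for $k_{t_n}$.} Fix $b,\lambda>0$ and let $r=r_n:=\lambda\sqrt{t_n}$. Choose Lipschitz functions $a_n\ge0$ with $a_n\to g$ in $L^p$ and $r\operatorname{Lip}(a_n)\to0$. Put
\[
\xi_n:=(g_r-a_n)_+,\qquad Y_n^s:=\{|f-s|\le r\xi_n/2\},\qquad\tilde g_n:=\tfrac12\big(g_r+a_n+r\operatorname{Lip}(a_n)\big).
\]
The sets $\{|f|+r\xi_n/2>b/2\}$ have uniformly bounded measure, and $\xi_n\to0$ in $L^p$. Hence
\[
\int_{\{|s|>b/2\}}\m(Y_n^s)\dd s\le r\int_{\{|f|+r\xi_n/2>b/2\}}\xi_n\dd\m=o(\sqrt{t_n}).
\]
Along a subsequence, $\m(Y_n^s)=o(\sqrt{t_n})$ for a.e.\ $s$ with $|s|>b/2$.

Suppose that $y\notin Y_n^s$, $\sd(x,y)<r$ and $\chi_{E_s}(x)\ne\chi_{E_s}(y)$. Then $s$ lies between $f(x)$ and $f(y)$, and \eqref{eq:haj} gives
\[
|f(x)-s|=|f(x)-f(y)|-|f(y)-s|\le\tfrac r2\big(g_r(x)+a_n(y)\big)\le r\tilde g_n(x).
\]
So $\{|f-s|>r\tilde g_n\}$ is contained in the set $F_n$ of Corollary \ref{cor:sets} iii), for $E=E_s$ and $Y_n=Y_n^s$. We integrate that statement over $|s|>b/2$. Dominated convergence applies by Lemmas \ref{lem:rough} and \ref{lem:member}, and gives
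\[
\iint_{\{|z|>\lambda\tilde g_n(x),\ |f(x)+z\sqrt{t_n}|>b/2\}}\big(k_{t_n}-\Phi(-\lambda)\big)_+\dd z\dd\m\to0 .
\]
On the set $Y:=\{|f|>b\}$, which has finite measure, $\tilde g_n\to g$ in measure. For $z\ne0$, $k$ is the infimum of $\Phi(-\lambda)$ over the rationals $\lambda>0$ with $\lambda g<|z|$. Letting $\lambda$ vary, we conclude that $(k_{t_n}-k)_+\to0$ in $L^1(Y\times[-M,M])$ for every $M$. By \eqref{eq:k}, $\iint_{\{|z|>M\}}k_{t_n}\dd z\dd\m\le CM^{1-p}$, so the convergence holds in $L^1(Y\times\R)$.

\smallskip\noindent\textsc{Step 2: convergence on $Y$.} By Lemma \ref{lem:member} and \eqref{eq:cp},
\[
\liminf_n\iint_{Y\times\R}k_{t_n}\dd z\dd\m\ge c_1\int_Yg\dd\m=\iint_{Y\times\R}k\dd z\dd\m .
\]
Together with Step 1, this gives $k_{t_n}\to k$ in $L^1(Y\times\R)$. Hence the contribution of $Y\times[-M,M]$ to \eqref{eq:goal} tends to zero, for all $b$ and $M$.

\smallskip\noindent\textsc{Step 3: the remainder.} Apply Lemma \ref{lem:tail} with $I=\R$ and $M/2$ in place of $M$. It shows that the $\limsup$ of the integral of $|z|^{p-1}k_{t_n}$ over $\{|z|>M\}$ tends to zero as $M\to\infty$.

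On $(\X\setminus Y)\times[-M,M]$ we have $|f+z\sqrt{t_n}|\le2b$ for large $n$. By Lemma \ref{lem:tail} with $I=[-2b,2b]$ and $0$ in place of $M$, the $\limsup$ of the integral over this set is at most $C\int_{\{|f|\le2b\}}g^p\dd\m$. This tends to zero as $b\searrow0$, because $g=0$ a.e.\ on $\{f=0\}$. The corresponding integrals of $|z|^{p-1}k$ are small as well, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For sets of finite perimeter the claim is Corollary \ref{cor:sets} i). For sets of infinite perimeter it follows from Lemma \ref{lem:rough}. For $f\in L^1(\m)$ we have
\[
\frac1{\sqrt t}\int e_{1,t}(f)\dd\m=\int_\R\frac{\|\Loss_t(E_s)\|_1}{\sqrt t}\dd s .
\]
The integrand tends to $c_1P(E_s)$, and for $t\le1$ it is at most $8e^{3K^-}P(E_s)$. We conclude by the coarea formula, using dominated convergence if $|\mathrm Df|(\X)<\infty$ and Fatou's lemma otherwise.
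\end{proof}

\begin{rem}\label{rem:sharp}
On $\R$, let $\m$ have density $1$ on $(-\infty,0)$ and density $3$ on $(0,\infty)$. This space is doubling, supports a $(1,1)$-Poincar\'e inequality and has a linear heat flow. The set $E=(0,1)$ has perimeter $1+3=4$. The solution with datum $\chi_{(0,\infty)}$ equals $\frac32\Phi(x/\sqrt t)$ for $x<0$ and $1-\frac12\Phi(-x/\sqrt t)$ for $x>0$. The two endpoints of $E$ interact only through exponentially small terms, so $t^{-1/2}\|\Loss_t(E)\|_1\to c_1(\frac32+3)$. Thus Theorem \ref{main2} fails here.

Di Marino--Speight \cite{DS} construct a doubling measure on $\R$ for which $\Ch_2\equiv0$, while $|\nabla f|_p=\lip(f)$ for Lipschitz $f$ and all $p>2$. There $\h_t$ is the identity, so Theorem \ref{main1} fails for every $p>2$.
\end{rem}

\end{document}
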